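\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Fact}[Proposition]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Note}[Proposition]{Note}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\BB{\mathbb{B}}
\def\cR{\mathcal{R}}
\def\No{\mathbf{No}}
\def\Rae{\RR_{\mathrm{an},\exp}}
\def\ct{\operatorname{ct}}
\def\Re{\operatorname{Re}}
\def\ge{\geqslant}
\def\le{\leqslant}

\title{Singular integrals of tame functions and the Axiom of Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study extensions of the integral from zero to classes of continuous functions on $(0,1]$ with non-integrable members. Costin and Friedman showed that no such extension can be given explicitly when the class allows arbitrary oscillation at zero. The known extensions, from Hadamard's finite part to \'Ecalle--Borel summation, rely on regularity at zero. We ask whether regularity is enough.

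It is not, even in the form of o-minimality. We construct an o-minimal expansion of $\Rae$ in which, for every continuous definable weight $w$, the continuous definable functions bounded by a multiple of $|w|$ have a measurable additive integral from zero if and only if $w\in L^1$. The obstruction lies in a four-parameter family. The Hardy field of this structure has no measurable embedding into the transseries or the surreal numbers, even as an ordered group. The existence of integrals from zero on o-minimal classes, and Hahn's embedding theorem for their Hardy fields, are independent of ZF with Dependent Choice, and no formula can be proved in ZFC to supply these objects in general. The proof combines quasianalytic functions, Wilkie's theorem of the complement and a spectral gap.

We also obtain negative results for one explicit one-parameter family of elementary functions, and we show that non-oscillation does suffice in separable Fr\'echet spaces.

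\smallskip
\noindent\textbf{MSC classification numbers:} 03C64, 03E25, 03E35, 03E75, 26A12, 26E10, 37A20.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about giving values to divergent integrals $\int_0^1f$, where $f$ is continuous on $(0,1]$ and behaves regularly at zero.

The classical case is
\begin{equation}\label{eq:had}
\int_0^1 t^{c-1}u(t)\,dt,\qquad c\le 0 .
\end{equation}
If $u$ has enough derivatives at zero, Hadamard's finite part \cite{Hadamard} gives \eqref{eq:had} a value: one expands $\int_\varepsilon^1$ as $\varepsilon\to0$ and keeps the constant term. The same recipe works for much worse singularities, provided that ``constant term'' has a meaning. \'Ecalle's theory of analyzable functions \cite{Ecalle} supplies one by attaching a transseries to each function. Costin and Ehrlich \cite{CE} used \'Ecalle--Borel summation to integrate a large class of resurgent functions over Conway's surreal numbers $\No$. With the Axiom of Choice one can go much further: every Hardy field containing $\RR$ embeds into $\No$ as an ordered differential field \cite{ADH}.

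Costin and Friedman \cite{CF} proved that an explicit procedure needs some hypothesis on the integrands. If $w\notin L^1$, then no Borel operator on $\{uw:u\in C^\infty((0,1]),\ |u|\le1\}$ inverts differentiation and respects germs at zero. The existence of any such operator is unprovable in ZF with Dependent Choice, and no formula can be proved in ZFC to define one. Costin, Ehrlich and Friedman \cite{CEF} found similar obstructions to surreal integration on spaces of entire functions. All these classes are infinite dimensional, and those of \cite{CF} were chosen because they allow arbitrarily fast oscillation.

This leaves open which kind of regularity is sufficient. The standard notion of regularity that refers to no particular asymptotic scale or summation method is o-minimality \cite{vdD}. A function definable in an o-minimal structure does not oscillate, and neither does anything obtained from such functions by algebraic operations, composition, inversion or differentiation. This holds uniformly in parameters. The mechanism of \cite{CF} cannot operate in such a class (Note~\ref{N:additive}), so one might expect an explicit finite part to exist there.

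We show that it need not. In a suitable o-minimal structure, growth is again the only thing that matters: a measurable integral from zero exists on the definable functions bounded by a multiple of $|w|$ exactly when $w\in L^1$. It follows that no explicit procedure assigns transseries, or surreal numbers, to all tame functions. As far as we know, these are the first results of their kind for a class of non-oscillating functions. When oscillation is allowed, we show that a single elementary formula with one parameter already gives an obstruction.

\section{Setting}\label{S:setting}

We write ZF for Zermelo--Fraenkel set theory, ZFC for ZF with the Axiom of Choice, and ZFDC for ZF with Dependent Choice. We work in ZFC, and in statements about provability we assume that ZF is consistent. We write $L^1$ for $L^1((0,1])$. The space $C((0,1])$ has the topology of uniform convergence on compact sets.

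\subsection{Function sets}

A \emph{structure} is an expansion of the ordered field $\RR$, and \emph{definable} means definable with real parameters. A structure is \emph{o-minimal} if each of its definable subsets of $\RR$ is a finite union of points and intervals. In that case the number of connected components is bounded in every definable family of sets, and the germs at $0^+$ of definable functions form an ordered field, the \emph{Hardy field} of the structure; see \cite{vdD}. The structure $\Rae$ is generated by $\exp$ and by the restrictions to cubes $[-1,1]^d$ of functions analytic near these cubes.

\begin{Definition}
Let $\cR$ be o-minimal and let $w\in C((0,1])$ be definable in $\cR$. We denote by $T_\cR(w)$ the space of all definable $f\in C((0,1])$ such that $|f|\le C|w|$ for some constant $C$.
\end{Definition}

We use three theorems on o-minimality.

\begin{Fact}[Rolin, Speissegger and Wilkie \cite{RSW}]\label{F:RSW}
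Let $1\le M_0\le M_1\le\cdots$, where $(M_n/n!)$ is logarithmically convex and $\sum M_n/M_{n+1}=\infty$. Consider all functions $g$ which are $C^\infty$ on a neighborhood of some cube $[-1,1]^d$ and satisfy there $|\partial^\nu g|\le A^{|\nu|+1}M_{|\nu|}$ for some $A$ and all $\nu$. Their restrictions to the cubes generate an o-minimal structure.
\end{Fact}

\begin{Fact}[Speissegger \cite{Speissegger}]\label{F:Pfaff}
Every o-minimal structure has an o-minimal expansion, its Pfaffian closure, which defines $\exp$ and is closed under antiderivatives of continuous definable functions on intervals.
\end{Fact}

\begin{Fact}[Wilkie \cite{Wilkie}; see also \cite{FS}]\label{F:Wilkie}
Consider the expansion of the ordered ring $\RR$ by a family of $C^\infty$ functions, each defined on all of some $\RR^d$. Suppose that for every quantifier-free formula $\Phi(a,x)$, where $a$ and $x$ are tuples of variables, the number of connected components of $\{x:\Phi(a,x)\}$ is bounded independently of $a$. Then the expansion is o-minimal.
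\end{Fact}

\subsection{Inverses of differentiation}

\begin{Definition}\label{D:int}
Let $V$ be an additive subgroup of $C((0,1])$. An \emph{integral from zero} on $V$ is an additive map $\Lambda:V\to\RR$ such that $\Lambda(f)=\int_0^1f$ for all $f\in V\cap L^1$. An integral from zero on a family of functions is one on the group that the family generates.
\end{Definition}

\begin{Note}
Given $\Lambda$, put $(\mathcal Pf)(t)=\Lambda(f)-\int_t^1f$. Then $(\mathcal Pf)'=f$, and if $f=g$ near zero then $\mathcal Pf=\mathcal Pg$ near zero. These are the two basic conditions of \cite{CF}. The finite part is an integral from zero on its domain. We do not require homogeneity, positivity, or invariance under any change of variable.
\end{Note}

\begin{Definition}
An integral from zero on $T_\cR(w)$ is \emph{measurable} if $x\mapsto\Lambda(f_x)$ is Lebesgue measurable on $X$ for every definable family $(f_x)_{x\in X}$ in $T_\cR(w)$ indexed by a definable $C^1$ submanifold $X$ of a Euclidean space.
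\end{Definition}

Every Borel integral from zero is measurable in this sense.

\begin{Definition}\label{D:ct}
A \emph{Hahn group} is the lexicographically ordered group of all formal sums $\sum c_{\mathfrak m}\mathfrak m$ with real coefficients and reverse well-ordered support, over some linearly ordered set of monomials. Let $H$ be the Hardy field of an o-minimal structure. An \emph{expansion map} is an additive, strictly increasing map $\iota$ from $H$ into a Hahn group. If $c\,\mathfrak m$ is the leading term of $\iota(1)$, the \emph{constant term} $\ct_\iota(g)$ is $c^{-1}$ times the coefficient of $\mathfrak m$ in $\iota(g)$.
\end{Definition}

Every ordered field embedding of $H$ into the transseries is an expansion map. By Conway's normal form \cite{Conway}, so is every ordered group embedding into $\No$.

\section{Main results}

The first theorem carries the dichotomy of \cite{CF} over to tame functions.

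\begin{Theorem}\label{T:main}
There is an o-minimal expansion $\cR$ of $\Rae$, closed under antiderivatives, such that the following hold for every definable $w\in C((0,1])$.
\begin{enumerate}[(a)]
\item $T_\cR(w)$ has a measurable integral from zero if and only if $w\in L^1$.
\item If $w\notin L^1$, there is a definable family $(f_x)_{x\in X}$ in $T_\cR(w)$, where $X$ is a compact algebraic manifold of dimension four, such that $x\mapsto\Lambda(f_x)$ is non-measurable for every integral from zero $\Lambda$ on this family. Each $f_x$ is the product of $|w|$ and a continuous function on $[0,1]$. If $w$ is positive and real analytic, then each $f_x$ is real analytic.
\end{enumerate}
\end{Theorem}

With $w=t^{c-1}$, this concerns the integrals \eqref{eq:had} where $u$ is continuous on $[0,1]$, analytic on $(0,1]$ and definable in $\cR$. From now on $\cR$ denotes the structure constructed in the proof of Theorem~\ref{T:main}.

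\begin{Theorem}\label{T:hardy}
The Hardy field of $\cR$ contains a definable family of germs $(g_x)_{x\in X}$ such that $x\mapsto\ct_\iota(g_x)$ is non-measurable for every expansion map $\iota$.
\end{Theorem}

Once oscillation is allowed, additivity can be dropped and the family can be written in closed form. For $0\le a<1$ let
\begin{equation}\label{eq:elem}
e_a(t)=t^{-2}\,4^{1/t}\exp\!\big(-16^{1/t}\sin^2(\pi/t)\big)\cos\!\big(2\pi a\,2^{1/t}\big).
\end{equation}

\begin{Theorem}\label{T:elem}
Suppose that $\lambda:[0,1)\to\RR$ satisfies
\begin{equation}\label{eq:weak}
\lambda(a')-\lambda(a)=\int_0^1(e_{a'}-e_a)\quad\text{whenever }e_{a'}-e_a\in L^1 .
\end{equation}
Then $\lambda$ is neither Lebesgue measurable nor Baire measurable.
\end{Theorem}

The next two theorems give the foundational consequences. Although Theorems~\ref{T:main} and~\ref{T:hardy} concern Lebesgue measure, no inaccessible cardinal is needed.

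\begin{Theorem}\label{T:indep}
Each of the following is provable in ZFC and independent of ZFDC.
\begin{enumerate}[(a)]
\item In every o-minimal structure, the definable members of $C((0,1])$ have an integral from zero.
\item The Hardy field of every o-minimal structure has an expansion map.
\item The family \eqref{eq:elem} has an integral from zero.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{T:def}
It is consistent with ZFC that none of the following is definable in set theory from real and ordinal parameters: an integral from zero on any $T_\cR(w)$ with $w\notin L^1$; an expansion map for the Hardy field of $\cR$; a solution of \eqref{eq:weak}. The same is true for ZFC together with any consistent large cardinal hypothesis that is preserved by small forcing.
\end{Theorem}

Thus no formula, even one with unspecified real parameters, can be proved in ZFC to define one of these objects.

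Our last result is positive. It shows that non-oscillation is sufficient when the class is also complete.

\begin{Theorem}\label{T:frechet}
Let $V$ be a separable Fr\'echet space, continuously included in $C((0,1])$. The following are equivalent.
\begin{enumerate}[(a)]
\item $V$ has a Baire measurable integral from zero.
\item $V$ has a continuous linear integral from zero.
\item The Lebesgue integral is continuous on $V\cap L^1$ for the topology of $V$.
\end{enumerate}
These conditions hold if each $f\in V$ is either nonnegative near zero or nonpositive near zero.
\end{Theorem}

In \S\ref{S:interface} we construct $\cR$ and reduce the integration problems to two systems of cohomological equations. In \S\ref{S:cohom} we show that these systems have no measurable solution. Theorems~\ref{T:main}--\ref{T:def} are deduced in \S\ref{S:proofs}, and Theorem~\ref{T:frechet} is proved in the Appendix.

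\subsection{Links to other problems}

\begin{Note}[Surreal integration]
The program of Conway, Kruskal and Norton asks for an integral on $\No$; see \cite{CE,CEF}. Such an integral should give an additive map $f\mapsto\int_{1/\omega}^1f\in\No$ whose value is infinitely close to $\int_0^1f$ when $f\in L^1$. The coefficient of $\omega^0$ in this value is then an integral from zero. So Theorems~\ref{T:indep} and~\ref{T:def} rule out an explicit surreal integral with these two properties for all o-minimal functions, and also for all elementary functions.
\end{Note}

\begin{Note}[Additivity]\label{N:additive}
Additivity cannot be weakened to a condition like \eqref{eq:weak} in Theorem~\ref{T:main}(b). Our family has a definable family of antiderivatives, so the relation $f_x-f_{x'}\in L^1$ is definable. Hence it has a definable choice of representatives $r$ \cite[Ch.~6]{vdD}. The definable function $x\mapsto\int_0^1(f_x-f_{r(x)})$ satisfies the analogue of \eqref{eq:weak}. The proofs in \cite{CF} compare two integrands at a time, whereas ours uses relations among four.
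\end{Note}

\begin{Note}[Analytic functions]
Equality of germs is trivial for analytic functions. The Appendix of \cite{CF} therefore uses a relation that depends on an arbitrary sequence of points, and asks for a more natural one. The functions \eqref{eq:elem} are holomorphic on $\CC\setminus\{0\}$, and Theorem~\ref{T:elem} shows that the relation $f-g\in L^1$ serves this purpose.
\end{Note}

\begin{Note}[Divergent series]
Kolmogorov \cite{Kolmogorov} suggested that summing an explicit family of divergent series produces a non-measurable function. Lyubich \cite{Lyubich} proved results of this kind by means of cohomological equations. There the equations come from the axiom that summation commutes with the shift. Here they come from agreement with convergent integrals.
\end{Note}

\begin{Note}[Analyzable functions]
The structure $\cR$ is obtained by a Baire category argument. Our results say nothing against \'Ecalle's program for solutions of analytic equations. They show that such a program must use more than the tameness of these solutions. We do not know whether Theorem~\ref{T:hardy} can hold in a polynomially bounded structure.
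\end{Note}

\section{Interface theorems}\label{S:interface}

\subsection{Informal description}

We start from an equation $\theta(y+\alpha)-\theta(y)=b(y)$ on the circle which has no measurable solution, but has approximate solutions $h(\cdot,t)$ whose error is analytic in $t$ and vanishes at $t=0$. The constant term of $h$ as $t\to0$ would solve the equation, so it cannot be measurable. However, $h$ is not tame.

To hide $h$, we add a second parameter, on which a free group acts freely. We add $h$, multiplied by a homomorphism $\chi$ of the group into $\ZZ$, to the coboundary of a much larger generic function $e^{1/t}G$. Near any finite set of parameters $\chi$ is itself a coboundary. There $h$ can be absorbed into $G$, which remains generic. A quantifier-free formula involves only finitely many parameters at a time, so the resulting functions are tame by Wilkie's theorem.

For measurable functions the situation is different. The action has a spectral gap, so $\chi$ is not even approximately a measurable coboundary, and the original obstruction survives.

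\subsection{Detailed results}

Let $S^3$ be the group of unit quaternions, and identify $\TT=\RR/\ZZ$ with the unit circle. We give $P=S^3\times\TT\subset\RR^6$ its Haar probability measure and write $p=(z,y)$. Put
\[
\gamma_1=\frac{1+2\mathbf i}{\sqrt5},\qquad
\gamma_2=\frac{1+2\mathbf j}{\sqrt5},\qquad
q_1=2,\quad q_{k+1}=2^{q_k^2},\qquad
\alpha=\sum_{k\ge1}\frac1{q_k}.
\]
The quaternions $\gamma_1,\gamma_2$ freely generate a free group \cite{LPS}, and $\alpha$ is irrational. Hence the semialgebraic, measure-preserving maps
\[
s_0(z,y)=(z,y+\alpha),\qquad s_j(z,y)=(\gamma_jz,y)\quad(j=1,2)
\]
generate a group $\Gamma$ which acts freely on $P$. It is the direct product of $\ZZ$ and a free group of rank two. Let $\chi:\Gamma\to\ZZ$ be the homomorphism whose values $\chi_j=\chi(s_j)$ are
\[
\chi_0=0,\qquad\chi_1=1,\qquad\chi_2=0 .
\]
For a function $u$ on $P$, possibly depending also on $t$, we write $\Delta_ju=u\circ s_j-u$.

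Modulo $1$, the number $q_k\alpha$ equals $\varepsilon_k=q_k\sum_{l>k}1/q_l$, and
\begin{equation}\label{eq:eps}
0<\varepsilon_k\le 2q_k/q_{k+1},\qquad \varepsilon_kq_{k+1}/q_k\to1 .
\end{equation}
For $\Re t>0$ define
\begin{equation}\label{eq:h}
h(y,t)=\sum_{k\ge1}q_ke^{-q_kt}\cos(2\pi q_ky).
\end{equation}
Lacunary series of this kind are classical in the study of small divisors; compare \cite{Furstenberg}. By \eqref{eq:eps}, the function
\[
\beta(y,t):=\Delta_0h=-2\sum_{k\ge1}q_k\sin(\pi\varepsilon_k)\,e^{-q_kt}\sin(2\pi q_ky+\pi\varepsilon_k)
\]
extends to an entire function of $(y,t)$. Put $b(y)=\beta(y,0)$. Our first system, for unknown functions $\theta_0,\theta_1,\theta_2:P\to\RR$, is
\begin{equation}\label{eq:S1}
\Delta_0\theta_j-\Delta_j\theta_0=\chi_j\,b\qquad(j=1,2).
\end{equation}

\begin{Definition}
Let $D$ be the closed sector $\{t\in\CC:|\arg t|\le\pi/4,\ |t|\le3\}$, including its vertex. Let $E$ be the space of functions on $P\times D$ which are $C^\infty$ up to the boundary, holomorphic in $t$ in the interior of $D$, and real for real $t$. With uniform convergence of all derivatives, $E$ is a real Fr\'echet space.
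\end{Definition}

For $G\in E$ define, on $P\times(0,2)$,
\begin{equation}\label{eq:F}
F_j=e^{1/t}\Delta_jG+\chi_jh\qquad(j=0,1,2).
\end{equation}
These functions are smooth, and real analytic in $t$. Since $s_0$ commutes with $s_1$ and $s_2$,
\begin{equation}\label{eq:rel}
\Delta_0F_j-\Delta_jF_0=\chi_j\,\beta\qquad(j=1,2).
\end{equation}

\begin{Proposition}\label{P:tame}
There is a $G\in E$ such that $(\Rae,F_0,F_1,F_2)$ is o-minimal.
\end{Proposition}

The proof is given in \S\ref{S:tame}. We fix such a $G$, and let $\cR$ be the Pfaffian closure of this structure.

Given $w\in C((0,1])\setminus L^1$, put
\begin{equation}\label{eq:f}
W(t)=e+\int_t^1|w|,\qquad \sigma(t)=\frac1{\log W(t)},\qquad
f_{j,p}(t)=\frac{d}{dt}F_j(p,\sigma(t)).
\end{equation}

\begin{Proposition}\label{P:interface}
\begin{enumerate}[(a)]
\item Each $f_{j,p}$ is the product of $|w|$ and a continuous function on $[0,1]$.
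\item If $\Lambda$ is an integral from zero on the family $(f_{j,p})$, then the functions $\theta_j(p)=F_j(p,1)-\Lambda(f_{j,p})$ solve \eqref{eq:S1}.
\item Let $\iota$ be an expansion map for the Hardy field of an o-minimal structure that defines $F_0,F_1,F_2$. Then the functions $\theta_j(p)=\ct_\iota F_j(p,\cdot)$ solve \eqref{eq:S1}.
\end{enumerate}
\end{Proposition}

For the elementary family, put $v(x)=4^x\exp(-16^x\sin^2\pi x)$. For $n\ge1$ let $I_n=[n-\frac12,n+\frac12)\cap[1,\infty)$ and $c_n=\int_{I_n}v$. Our second system, for one unknown $\theta:\TT\to\RR$, is
\begin{equation}\label{eq:S2}
\theta(a+2^{-N-1})-\theta(a)=d_N(a)\qquad(N\ge1),
\end{equation}
where
\[
d_N(a)=\sum_{n=1}^Nc_n\big[\cos(2\pi2^na+\pi2^{n-N})-\cos(2\pi2^na)\big].
\]

\begin{Proposition}\label{P:elem}
We have $c_n\to\pi^{-1/2}$. There is a continuous function $r$ on $[0,1]$ such that, if $\lambda$ satisfies \eqref{eq:weak}, then $\theta=\lambda-r$ solves \eqref{eq:S2}, where $\TT$ is identified with $[0,1)$.
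\end{Proposition}

\subsection{Proof of Proposition \ref{P:tame}}\label{S:tame}

We need two lemmas. The first is a category version of Mandelbrojt's theorem that every smooth function is a sum of two quasianalytic ones, a theorem brought into o-minimality in \cite{RSW}. Grigoriev \cite{Grigoriev} and Le Gal \cite{LeGal} proved by other methods that a generic restricted smooth function generates an o-minimal structure.

Define $\varpi:\RR^4\to P$ by
\[
\varpi(\xi)=\big(\cos(2\pi\xi_1)e^{2\pi\mathbf i\xi_2}+\sin(2\pi\xi_1)e^{2\pi\mathbf i\xi_3}\mathbf j,\ \xi_4\bmod1\big).
\]
Its six components are trigonometric polynomials, and it maps $(-1,1)^4$ onto $P$.

\begin{Lemma}\label{L:generic}
There is a comeager set $Q\subset E$ such that $(\Rae,u|_{P\times[0,2]})$ is o-minimal for every $u\in Q$.
\end{Lemma}

\begin{proof}
Real polynomials in $t$ and the coordinates of $\RR^6$ are dense in $E$. Indeed, $D$ is convex, so $u(p,1+\rho(t-1))\to u$ as $\rho\uparrow1$. We may therefore assume that $u$ is holomorphic in $t$ near $D$. Convolution on the compact group $P$ with a polynomial approximate identity then approximates $u$ by polynomials in $p$ whose coefficients are holomorphic near $D$. Runge's theorem applies to these coefficients.

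Let $B=[-\frac65,\frac65]^5$. For $u\in E$ put
\[
\tilde u(\xi,\tau)=u(\varpi(\xi),2\tau^2),\qquad
\mu_n(u)=\frac1{n!}\max_{|\nu|=n}\ \sup_B|\partial^\nu\tilde u| .
\]
Each $\mu_n$ is a continuous seminorm on $E$. For integers $a\ge0$ and $R\ge1$, let $O_{a,R}$ be the set of $u$ for which there are integers $C\ge R$ and $a'>a$ with
\begin{equation}\label{eq:open}
\mu_n(u)<C^{n+1}\quad(0\le n\le a'),\qquad
\sum_{a\le n<a'}\frac1{n+1}\ge C^{a+2}.
\end{equation}
This set is open. If $u$ is a polynomial, then $\tilde u$ is entire and $\mu_n(u)$ is bounded. Choosing first $C$ and then $a'$, we see that $u\in O_{a,R}$. Thus $Q=\bigcap_{a,R}O_{a,R}$ is comeager.

Let $u\in Q$. Put $a_0=0$ and $\rho_{-1}=1$. Recursively, choose $C_k\ge\rho_{k-1}$ and $a_{k+1}>a_k$ so that \eqref{eq:open} holds with $(a,a',C)=(a_k,a_{k+1},C_k)$, and put $\rho_k=C_k^{a_k+2}$. Define
\[
m_0=C_0,\qquad m_{n+1}=\rho_km_n\quad(a_k\le n<a_{k+1}),\qquad M_n=n!\,m_n .
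\]
The $\rho_k$ are nondecreasing, so $(m_n)$ is logarithmically convex. We have $m_0>\mu_0(u)$, and for $a_k<n\le a_{k+1}$,
\[
m_n\ge C_k^{(a_k+2)(n-a_k)}\ge C_k^{n+1}>\mu_n(u).
\]
Hence $|\partial^\nu\tilde u|\le M_{|\nu|}$ on $B$ for all $\nu$. By \eqref{eq:open}, each block $a_k\le n<a_{k+1}$ contributes at least $1$ to $\sum M_n/M_{n+1}$.

Fact~\ref{F:RSW} now gives an o-minimal structure that defines $\tilde u$ on $[-1,1]^5$. Since $M_n\ge n!$, it defines all restricted analytic functions. It therefore defines $u$ on $P\times[0,2]$. By Fact~\ref{F:Pfaff} we may add $\exp$.
\end{proof}

The second lemma says that o-minimality can be tested near finitely many parameters at a time. The structures in its hypothesis are not assumed to be compatible with one another.

\begin{Lemma}\label{L:local}
Let $F:P\times(0,2)\to\RR^3$ be $C^\infty$. Suppose that every finite subset of $P$ has an open semialgebraic neighborhood $U$ in $P$ such that $(\Rae,F|_{U\times(0,2)})$ is o-minimal. Then $(\Rae,F)$ is o-minimal.
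\end{Lemma}

\begin{proof}
Let $\ell(x)=x/\sqrt{1+x^2}$, applied to tuples coordinate by coordinate. Consider the following $C^\infty$ functions, each defined on a whole Euclidean space: $\exp$; all $g\circ\ell$ with $g$ analytic near a cube $[-1,1]^d$; and the components of
\[
F^\sharp(\xi,\tau)=F\big(\varpi(\ell(\xi)),\,1+\ell(\tau)\big).
\]
They generate a structure with the same definable sets as $(\Rae,F)$. We verify the hypothesis of Fact~\ref{F:Wilkie} for them.

Let $\Phi(a,x)$ be quantifier-free, with $k$ occurrences of components of $F^\sharp$. Introduce new variables for the values of subterms. This shows that the set defined by $\Phi$ is a projection of a set
\[
Z=\big\{(a,x,(p_l,t_l,v_l)_{l\le k})\in Z_0:\ v_l=F(p_l,t_l)\text{ for }l=1,\dots,k\big\},
\]
where $Z_0$ is definable in $\Rae$, and $p_l\in P$, $t_l\in(0,2)$ on $Z_0$.

Each point $(p_1,\dots,p_k)$ of $P^k$ has a neighborhood $U^k$, where $U$ is given by the hypothesis for the set $\{p_1,\dots,p_k\}$. Finitely many of these neighborhoods cover $P^k$. The part of $Z$ above any one of them is definable in an o-minimal structure, and so is its projection.

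Thus the set defined by $\Phi$ is a finite union of sets, each definable in some o-minimal structure. For each of these, the number of components of the fiber over $a$ is bounded independently of $a$. The sum of these bounds is a bound for $\Phi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:tame}]
On $D\setminus\{0\}$ we have $\Re t\ge|t|/\sqrt2$ and $|e^{-1/t}|\le e^{-1/(\sqrt2|t|)}$. By \eqref{eq:h}, each derivative of $h$ of order $n$ is $O(|t|^{-n-2})$ there. Hence
\[
\varphi=e^{-1/t}h
\]
belongs to $E$.

For each pair of concentric balls in $\RR^6$ with rational center and distinct rational radii, fix a smooth function which is $1$ on the smaller ball and $0$ outside the larger. Let $\Psi$ be the countable set of their finite integer combinations, restricted to $P$. Any integer-valued function on a finite subset of $P$ extends to a $\psi\in\Psi$ which is constant near each point of that subset. By the Baire category theorem, there is a $G\in E$ such that
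\[
G_\psi:=G+\psi\varphi\in Q\qquad\text{for all }\psi\in\Psi .
\]
We check that $F=(F_0,F_1,F_2)$ satisfies the hypothesis of Lemma~\ref{L:local}.

Let $S\subset P$ be finite. Choose a point $p_*$ in each $\Gamma$-orbit that meets $S$, and put $n(gp_*)=\chi(g)$ for $g\in\Gamma$. This is well defined because the action is free, and $n(s_jp)=n(p)+\chi_j$. Take $\psi\in\Psi$ equal to $n(p)$ near each point $p$ of $S\cup s_0S\cup s_1S\cup s_2S$. Let $U$ be a union of disjoint balls in $P$ around the points of $S$, so small that $\psi$ and all the $\psi\circ s_j$ are constant on each ball. Then $\Delta_j\psi=\chi_j$ on $U$.

The function $\varphi$ is invariant under $s_1$ and $s_2$, and $\Delta_0\varphi=e^{-1/t}\beta$. Therefore, on $U\times(0,2)$,
\[
\Delta_j(\psi\varphi)=\chi_j\varphi\quad(j=1,2),\qquad
\Delta_0(\psi\varphi)=\psi\,e^{-1/t}\beta .
\]
Comparison with \eqref{eq:F} gives, on the same set,
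\[
F_j=e^{1/t}\Delta_jG_\psi\quad(j=1,2),\qquad
F_0=e^{1/t}\Delta_0G_\psi-\psi\beta .
\]
The function $\psi|_U$ is semialgebraic, and $\beta$ is analytic near $\TT\times[0,2]$. So $F|_{U\times(0,2)}$ is definable in $(\Rae,G_\psi|_{P\times[0,2]})$. This structure is o-minimal by Lemma~\ref{L:generic}, and Lemma~\ref{L:local} completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{P:interface}}

\begin{proof}
(a) The function $\sigma$ is $C^1$ and nondecreasing, with $\sigma(1)=1$ and $\sigma(0^+)=0$. Also $\sigma'=|w|\sigma^2e^{-1/\sigma}$. Hence $f_{j,p}(t)=|w(t)|A_j(p,\sigma(t))$, where
\[
A_j=t^2e^{-1/t}\partial_tF_j=-\Delta_jG+t^2\partial_t\Delta_jG+\chi_jt^2e^{-1/t}\partial_th
\]
extends continuously to $P\times[0,1]$.

(b) By \eqref{eq:rel}, for $j=1,2$ and $p=(z,y)$,
\[
f_{j,s_0p}-f_{j,p}-f_{0,s_jp}+f_{0,p}=\chi_j\frac{d}{dt}\beta(y,\sigma(t)).
\]
The right side is in $L^1$, with integral $\chi_j(\beta(y,1)-b(y))$. Apply $\Lambda$, and subtract the resulting identity from \eqref{eq:rel} at $t=1$. This gives \eqref{eq:S1}.

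(c) The map $\ct_\iota$ is additive. Let $c\,\mathfrak m$ be the leading term of $\iota(1)$, and suppose that a germ $g$ has a finite limit $L$. If $k<nL<k'$, with integers $k,k'$ and $n\ge1$, then
\[
k\,\iota(1)<n\,\iota(g)<k'\iota(1).
\]
So $\iota(g)$ has no monomial larger than $\mathfrak m$, and $k\le n\ct_\iota(g)\le k'$. It follows that $\ct_\iota(g)=L$. Now apply $\ct_\iota$ to \eqref{eq:rel}.
\end{proof}

\subsection{Proof of Proposition \ref{P:elem}}

\begin{proof}
On $I_n$ we have
\[
v(x)\le2\cdot4^ne^{-16^n(x-n)^2},\qquad |2^x-2^n|\le2^n|x-n| .
\]
The substitution $x=n+4^{-n}\xi$ and dominated convergence give $c_n\to\int_\RR e^{-\pi^2\xi^2}d\xi=\pi^{-1/2}$.

The change of variable $x=1/t$ turns integrals of $e_a$ over $(0,1]$ into integrals of $v_a(x)=v(x)\cos(2\pi a2^x)$ over $[1,\infty)$. Define $\hat v_a(x)=v(x)\cos(2\pi a2^n)$ for $x\in I_n$. For $0\le a\le1$,
\[
\int_{I_n}|v_a-\hat v_a|\le4\pi\,8^n\int_\RR|\xi|e^{-16^n\xi^2}d\xi=4\pi\,2^{-n}.
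\]
Hence $r(a)=\int_1^\infty(v_a-\hat v_a)$ converges absolutely and is continuous in $a$.

Let $a,a'\in[0,1)$ with $a'\equiv a+2^{-N-1}$ modulo $1$. Then $\hat v_{a'}-\hat v_a$ vanishes on $I_n$ for $n>N$, and its integral is $d_N(a)$. So $e_{a'}-e_a\in L^1$, with integral $r(a')-r(a)+d_N(a)$. Now \eqref{eq:weak} gives \eqref{eq:S2}.
\end{proof}

\section{Cohomological equations}\label{S:cohom}

The quaternions $\gamma_1,\gamma_2$ have algebraic coordinates and generate a free subgroup of $S^3=SU(2)$. By the theorem of Bourgain and Gamburd \cite{BG}, they have a spectral gap: there is a $\kappa\ge1$ such that
\begin{equation}\label{eq:gap}
\Big\|u-\int u\Big\|_2\le\kappa\max_{j=1,2}\|u(\gamma_j\,\cdot)-u\|_2
\qquad\text{for all }u\in L^2(S^3).
\end{equation}
The use of such a property to separate a cocycle from the coboundaries goes back to Schmidt \cite{Schmidt}.

\begin{Theorem}\label{T:S1}
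No measurable functions $\theta_0,\theta_1,\theta_2$ satisfy \eqref{eq:S1} almost everywhere.
\end{Theorem}

\begin{proof}
Let $n_k=q_{k+1}/(2q_k)$, which is an integer. Termwise telescoping gives
\[
b_k(y):=\sum_{m<n_k}b(y+m\alpha)
=\sum_{l\ge1}q_l\big[\cos2\pi(q_ly+n_k\varepsilon_l)-\cos2\pi q_ly\big].
\]
The terms with $l<k$ contribute at most $2\sum_{l<k}q_l=o(q_k)$. For $l>k$ we have $n_k\le q_l$, so by \eqref{eq:eps} these terms contribute at most $4\pi\sum_{l>k}q_l^3/q_{l+1}=o(1)$. Finally, $n_k\varepsilon_k\to\frac12$. Thus, uniformly in $y$,
\begin{equation}\label{eq:birk}
b_k(y)/q_k=-2\cos(2\pi q_ky)+o(1).
\end{equation}

Suppose that there is a measurable solution, and put $\Theta_k=q_k^{-1}\sum_{m<n_k}\theta_0\circ s_0^m$. Summing \eqref{eq:S1} along $s_0$ gives
\[
\Delta_j\Theta_k=\frac{\theta_j\circ s_0^{n_k}-\theta_j}{q_k}-\chi_j\frac{b_k}{q_k}
\qquad(j=1,2).
\]
The first term on the right tends to zero in measure, because $s_0$ preserves measure.

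Put $\delta=1/(8\kappa)$, $U_k=e^{i\delta\Theta_k}$ and $\eta_k(y)=2\delta\cos(2\pi q_ky)$. By \eqref{eq:birk} and bounded convergence,
\[
\|U_k\circ s_j-e^{i\chi_j\eta_k}U_k\|_{L^2(P)}\to0\qquad(j=1,2).
\]
The set of $y$ with $|\eta_k(y)|\ge\delta$ has measure $2/3$. By Fubini's theorem we can choose $y_k$ in this set so that the functions $u_k=U_k(\cdot,y_k)$ on $S^3$ satisfy
\begin{equation}\label{eq:approx}
\|u_k(\gamma_1\,\cdot)-e^{i\eta_k(y_k)}u_k\|_2\to0,\qquad
\|u_k(\gamma_2\,\cdot)-u_k\|_2\to0 .
\end{equation}

Since $|u_k|=1$ and $|\eta_k|\le2\delta$, inequality \eqref{eq:gap} gives $\|u_k-\int u_k\|_2\le\frac14+o(1)$. Hence $|\int u_k|\ge\frac34-o(1)$. On the other hand, integrating the first function in \eqref{eq:approx} gives
\[
\big|1-e^{i\eta_k(y_k)}\big|\,\Big|\int u_k\Big|\to0 .
\]
This is impossible, because $\delta\le|\eta_k(y_k)|\le\frac14$.
\end{proof}

\begin{Theorem}\label{T:S2}
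No Lebesgue measurable $\theta$ satisfies \eqref{eq:S2} almost everywhere, and no Baire measurable $\theta$ satisfies it everywhere.
\end{Theorem}

\begin{proof}
The $d_N$ are uniformly bounded, by $2\pi\sup c_n$. The last term of $d_N$ is $-2c_N\cos(2\pi2^Na)$, and it is orthogonal to the others. So $\|d_N\|_2\ge\sqrt2\,c_N$, which does not tend to zero. If $\theta$ were a measurable solution, continuity of translation would give $d_N\to0$ in measure, and hence in $L^2$. This proves the first assertion.

Suppose that $\theta$ is a Baire measurable solution. Its restriction to some comeager set is continuous \cite[8.38]{Kechris}, and we may take this set to be invariant under dyadic translations. Then $d_N(a)\to0$ for all $a$ in this set.

Now let $a$ be dyadic. The finitely many terms of $d_N(a)$ with $2^na\notin\ZZ$ tend to zero as $N\to\infty$. The other terms are nonpositive, and for large $N$ the last one is $-2c_N$. As $2\pi^{-1/2}>1$, we get $d_N(a)<-1$ for all large $N$. Therefore the $G_\delta$ set
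\[
\{a:d_N(a)<-1\text{ for infinitely many }N\}
\]
is dense. It meets every comeager set, which is a contradiction.
\end{proof}

Both systems consist of countably many equations of the form
\[
\sum_l\pm\,\theta_{j_l}(g_lp)=c(p)\qquad(p\in Y).
\]
Here $Y$ is $P$ or $\TT$, the sum is finite, the $g_l$ are measure-preserving homeomorphisms, and $c$ is continuous. The data are explicit, so the systems keep their meaning in forcing extensions. The next lemma is an application of Solovay's random reals \cite{Solovay}; see \cite{Jech} for background.

\begin{Lemma}\label{L:random}
Let $\BB$ be the measure algebra of $\{0,1\}^{\omega_1}$. In the extension by $\BB$, neither \eqref{eq:S1} nor \eqref{eq:S2} has a solution definable from reals and ordinals.
\end{Lemma}

\begin{proof}
Suppose otherwise. Then there are a formula, ordinal parameters, and a name $\dot r$ for a real, such that the statement ``the formula defines a solution from these parameters'' has nonzero Boolean value $A$. Let $\dot\theta$ name this solution when the statement is true, and the zero function otherwise.

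The name $\dot r$ depends on a countable set $I$ of coordinates. Every automorphism of $\BB$ which fixes these coordinates fixes $\dot r$. It therefore fixes $A$, and it fixes $\dot\theta$ up to Boolean equality. In particular $A$ is invariant under flipping any coordinate outside $I$. By the zero-one law, $A$ depends only on the coordinates in $I$.

As a measure space, $Y$ is isomorphic to $\{0,1\}^\omega$. So we may view $\BB$ as the measure algebra of $\Omega\times Y\times\Omega'$, where $\Omega=\{0,1\}^I$ and $\Omega'$ is another power of $\{0,1\}$. Let $\dot p$ name the generic point of $Y$. The real $\dot\theta_j(\dot p)$ is represented by a measurable function on $\Omega\times Y\times\Omega'$. This function is invariant under flipping any coordinate of $\Omega'$, so it is almost everywhere a function $\vartheta_j(\zeta,p)$ of $(\zeta,p)\in\Omega\times Y$.

Each $g_l$ induces an automorphism of $\BB$ that fixes $\dot\theta$ and sends $\dot p$ to $g_l\dot p$. Hence $\dot\theta_j(g_l\dot p)$ is represented by $\vartheta_j(\zeta,g_lp)$. The equations therefore hold for $\vartheta$ almost everywhere on $A\times Y$. By Fubini's theorem there is a $\zeta\in A$ for which the functions $\vartheta_j(\zeta,\cdot)$ are measurable and solve the system almost everywhere. This contradicts Theorem~\ref{T:S1} or Theorem~\ref{T:S2} in the ground model.
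\end{proof}

\section{Proofs of the main results}\label{S:proofs}

\subsection{Proof of Theorem \ref{T:main}}
By Proposition~\ref{P:tame} and Fact~\ref{F:Pfaff}, $\cR$ is an o-minimal expansion of $\Rae$, closed under antiderivatives. Let $X=\{0,1,2\}\times P$.

Suppose that $w\notin L^1$ is definable. Then $W$, $\sigma$ and the family $(f_{j,p})_{(j,p)\in X}$ of \eqref{eq:f} are definable. By Proposition~\ref{P:interface}(a), this family lies in $T_\cR(w)$ and has the stated form. If $w$ is positive and analytic, then $\sigma$ is analytic, and so is each $f_{j,p}$.

If $(j,p)\mapsto\Lambda(f_{j,p})$ were measurable, Proposition~\ref{P:interface}(b) would give a measurable solution of \eqref{eq:S1}, contrary to Theorem~\ref{T:S1}. This proves (b) and one direction of (a). If $w\in L^1$, the Lebesgue integral is a measurable integral from zero on $T_\cR(w)$. \qed

\subsection{Proof of Theorems \ref{T:hardy} and \ref{T:elem}}
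For Theorem~\ref{T:hardy}, let $g_{j,p}$ be the germ of $F_j(p,\cdot)$, and apply Proposition~\ref{P:interface}(c) and Theorem~\ref{T:S1}. Theorem~\ref{T:elem} follows from Proposition~\ref{P:elem} and Theorem~\ref{T:S2}. \qed

\subsection{Proof of Theorem \ref{T:def}}
Work in the extension by $\BB$, and construct $G$, the $F_j$ and $\cR$ there. The $F_j$ and any weight $w$ are continuous, so they are coded by reals. If one of the objects in the theorem were definable from reals and ordinals, Proposition~\ref{P:interface} or~\ref{P:elem} would give a solution of \eqref{eq:S1} or \eqref{eq:S2} definable from reals and ordinals. This contradicts Lemma~\ref{L:random}.

The algebra $\BB$ has the cardinality of the continuum, so it is a small forcing in the sense of L\'evy and Solovay \cite{LS}. This gives the assertion about large cardinals. \qed

\subsection{Proof of Theorem \ref{T:indep}}
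In ZFC, a Hamel basis extends the Lebesgue integral from $C((0,1])\cap L^1$ to a linear functional on $C((0,1])$. This proves (a) and (c). Statement (b) is a case of Hahn's embedding theorem \cite{Hahn}.

Now pass to the extension by $\BB$, construct the $F_j$ there, and consider the inner model $L(\RR)$. It satisfies ZFDC. Each of its members is definable in the extension from a real and an ordinal. By Lemma~\ref{L:random}, it contains no solution of \eqref{eq:S1} or \eqref{eq:S2}.

The structure $(\RR,+,\cdot,<,F_0,F_1,F_2)$ belongs to $L(\RR)$. It is o-minimal there, because it has the same definable sets as in the extension. It defines the functions $\partial_tF_j(p,\cdot)$, which form the family \eqref{eq:f} for $w=t^{-2}e^{1/t}$. If (a) or (b) held in $L(\RR)$, the explicit formulas of Proposition~\ref{P:interface} would give a solution of \eqref{eq:S1} in $L(\RR)$. If (c) held, then $\lambda(a)=\Lambda(e_a)$ would satisfy \eqref{eq:weak}, and Proposition~\ref{P:elem} would give a solution of \eqref{eq:S2} in $L(\RR)$. So all three statements fail in this model. \qed

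\section{Appendix: complete spaces of functions}

\begin{proof}[Proof of Theorem \ref{T:frechet}]
A Baire measurable homomorphism between Polish groups is continuous \cite[9.10]{Kechris}, and a continuous additive functional is linear. So (a) implies (b). Clearly (b) implies (a) and (c). The Hahn--Banach theorem shows that (c) implies (b); in a separable space it needs no more choice than DC.

Now suppose that each member of $V$ has a constant sign near zero, in the weak sense of the statement. Let $V_0$ be the closure of $V\cap L^1$ in $V$, and put
\[
V_\pm=\Big\{f\in V_0:\int_t^1f\to\pm\infty\text{ as }t\to0\Big\}.
\]
Then $V_0$ is the disjoint union of $V\cap L^1$, $V_+$ and $V_-$. The sets $V_\pm$ are Borel, and they are invariant under translation by the dense subspace $V\cap L^1$.

If $V_+$ were nonmeager in $V_0$, it would be comeager in some nonempty open set, and by invariance it would be comeager in $V_0$. The same would hold for $V_-=-V_+$, which is disjoint from $V_+$. Hence both sets are meager. So $V\cap L^1$ is a comeager subgroup of $V_0$. It meets each of its cosets, and therefore equals $V_0$.

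On the Fr\'echet space $V_0$, the Lebesgue integral is the pointwise limit of the continuous functionals $\int_{1/n}^1$. It is continuous by the Banach--Steinhaus theorem, and (c) holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADH} M. Aschenbrenner, L. van den Dries and J. van der Hoeven, The surreal numbers as a universal $H$-field, J. Eur. Math. Soc. 21, 1179--1199 (2019).

\bibitem{BG} J. Bourgain and A. Gamburd, On the spectral gap for finitely-generated subgroups of $SU(2)$, Invent. Math. 171, 83--121 (2008).

\bibitem{Conway} J. H. Conway, On Numbers and Games, Academic Press (1976).

\bibitem{CE} O. Costin and P. Ehrlich, Integration on the surreals, Adv. Math. 452, 109823 (2024).

\bibitem{CEF} O. Costin, P. Ehrlich and H. M. Friedman, Integration on the surreals: a conjecture of Conway, Kruskal and Norton, arXiv:1505.02478 (2015).

\bibitem{CF} O. Costin and H. M. Friedman, Foundational aspects of singular integrals, J. Funct. Anal. 267, 4732--4752 (2014); arXiv:1401.7045.

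\bibitem{vdD} L. van den Dries, Tame Topology and O-minimal Structures, Cambridge University Press (1998).

\bibitem{Ecalle} J. \'Ecalle, Introduction aux fonctions analysables et preuve constructive de la conjecture de Dulac, Hermann (1992).

\bibitem{FS} A. Fornasiero and T. Servi, Definably complete Baire structures and Pfaffian closure, arXiv:0803.3560.

\bibitem{Furstenberg} H. Furstenberg, Strict ergodicity and transformation of the torus, Amer. J. Math. 83, 573--601 (1961).

\bibitem{Grigoriev} A. Grigoriev, On o-minimality of extensions of $\RR$ by restricted generic smooth functions, arXiv:math/0506109 (2005).

\bibitem{Hadamard} J. Hadamard, Lectures on Cauchy's Problem in Linear Partial Differential Equations, Yale University Press (1923).

\bibitem{Hahn} H. Hahn, \"Uber die nichtarchimedischen Gr\"o{\ss}ensysteme, Sitzungsber. Kais. Akad. Wiss. Wien 116, 601--655 (1907).

\bibitem{Jech} T. Jech, Set Theory, third millennium edition, Springer (2003).

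\bibitem{Kechris} A. S. Kechris, Classical Descriptive Set Theory, Springer (1995).

\bibitem{Kolmogorov} A. Kolmogoroff, Sur la possibilit\'e de la d\'efinition g\'en\'erale de la d\'eriv\'ee, de l'int\'egrale et de la sommation des s\'eries divergentes, C. R. Acad. Sci. Paris 180, 362--364 (1925).

\bibitem{LeGal} O. Le Gal, A generic condition implying o-minimality for restricted $C^\infty$-functions, Ann. Fac. Sci. Toulouse Math. (6) 19, 479--492 (2010).

\bibitem{LS} A. L\'evy and R. M. Solovay, Measurable cardinals and the continuum hypothesis, Israel J. Math. 5, 234--248 (1967).

\bibitem{LPS} A. Lubotzky, R. Phillips and P. Sarnak, Hecke operators and distributing points on the sphere I, Comm. Pure Appl. Math. 39, S149--S186 (1986).

\bibitem{Lyubich} Yu. I. Lyubich, Axiomatic theory of divergent series and cohomological equations, Fund. Math. 198, 263--282 (2008).

\bibitem{RSW} J.-P. Rolin, P. Speissegger and A. J. Wilkie, Quasianalytic Denjoy--Carleman classes and o-minimality, J. Amer. Math. Soc. 16, 751--777 (2003).

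\bibitem{Schmidt} K. Schmidt, Asymptotically invariant sequences and an action of $SL(2,\ZZ)$ on the $2$-sphere, Israel J. Math. 37, 193--208 (1980).

\bibitem{Solovay} R. M. Solovay, A model of set-theory in which every set of reals is Lebesgue measurable, Ann. of Math. 92, 1--56 (1970).

\bibitem{Speissegger} P. Speissegger, The Pfaffian closure of an o-minimal structure, J. Reine Angew. Math. 508, 189--211 (1999).

\bibitem{Wilkie} A. J. Wilkie, A theorem of the complement and some new o-minimal structures, Selecta Math. (N.S.) 5, 397--421 (1999).

\end{thebibliography}
\end{document}
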